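# Positive unit-weight events from NLO calculations with near-optimal accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract:** A replacement for the REDSTAT reduction of the FMNR⊗Pythia interface is presented. From $N$ events with weights of both signs, it selects at most $M$ events with one common positive weight, in nearly linear time. Let the local mean weight be bounded away from zero and have smoothness $s\le d/2$ in $d$ kinematic variables. An observable of smoothness $t<d/2$, which need not be known in advance, then changes by $O\big((\ln^2N/N)^{(s+t)/d}+M^{-1/2-t/d}\big)$, for any arrangement of the events. Apart from the logarithm, no procedure with non-negative output weights can improve on this bound. Histogram bins with sharp edges are also covered. Cell resampling is shown to have a bias of at least order $N^{-1/d}$ on a simple input for which the new error is asymptotically below the statistical one. All results are analytic.

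## 1 Introduction

Next-to-leading order (NLO) programs produce parton-level events with weights of both signs and very different sizes. This makes fragmentation, decay and detector simulation expensive. Geiser and Nuncio Quiroz [1] addressed the problem for the heavy-quark program FMNR [2]. Their REDSTAT procedure merges nearby events with large opposite weights and samples the small weights at random. The weight range shrinks from eight orders of magnitude to about two. Negative weights remain, several parameters must be tuned, and the accuracy is checked through examples.

One way to go further is to change the generator [3–5]. Another is to reweight a finished sample, using histograms [6], neural networks [7] or moment matching [8]. The closest successor of REDSTAT is cell resampling [9], recently equipped with improved metrics [10,11]. It can remove all negative weights, and its justification is that the cells shrink as the sample grows. However, the statistical error shrinks too. To our knowledge, no sample-based method has been proved to keep its distortion below that error for observables not specified beforehand, and the best possible distortion has not been determined.

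The method proposed here, *moment resampling*, has such a guarantee (Theorem 1). The guarantee is optimal up to a logarithm (Theorem 2), and cell resampling misses it by a power of $N$ (Theorem 3).

Several tools come from other fields:

- The dimension-dependent bias of nearest-neighbour matching, and its correction by polynomial fits, are known in statistics [12].
- So are bias bounds given by a product of two approximation errors, and the threshold $s+t=d/2$ in functional estimation [13].
- Our pruning step is a variant of outlier removal [14].
- Our sampling move is that of the cube method and its local version [15]. It also appears in plasma simulation [16], as do other moment-preserving reductions [17].

The new elements are a choice of cells that makes a linear fit positive for arbitrary event positions, the error bound for the whole chain, and the lower bounds for positive weights and for cell resampling.

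No implementation or numerical test is reported.

## 2 The NLO input

An event is described by variables $x\in[0,1]^d$ and a weight. In units of the largest possible weight, $|w_i|\le1$. The prediction for an observable $f(x)$ is

$$\sigma_{\rm in}[f]=\frac1N\sum_{i=1}^N w_if(x_i).$$

Let $\mathcal C^p(L)$ be the Hölder class of functions whose derivatives of orders $0,\dots,\lceil p\rceil-1$ are bounded by $L$, with those of top order Hölder continuous with exponent $p+1-\lceil p\rceil$ and constant $L$. We assume:

- **(A1)** Given the positions, the weights are independent, with means $r(x_i)$ for some $r\in\mathcal C^s(L)$.
- **(A2)** $r\ge\gamma$ for some $0<\gamma\le1$.

The positions are arbitrary. Expectations are taken at fixed positions unless stated otherwise.

For independent, identically distributed events, the independence in (A1) is automatic, and $r$ is the differential cross section divided by the generation density. For weights $\pm1$, one has $r=1-2\nu$, where $\nu(x)$ is the local fraction of negative events. Only this ratio has to be smooth, and the method does not need to know it.

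Fixed-order programs such as FMNR require two preparations.

**Infrared resolution.** The fixed-order cross section is not positive at arbitrarily fine resolution. Unresolved real-emission events are therefore first merged with their counter-events. The effect of such a projection is studied in [5]. Our input is the merged sample, whose weights are assumed bounded, and all errors below are relative to it.

**Correlated events.** Suppose the program generates $N$ independent, identically distributed groups of $J$ events and counter-events, padded with empty events if necessary. Apply an independent, uniformly random cyclic shift to each group, and put its $j$-th member into subsample $j$. Each subsample then consists of independent, identically distributed events, and their union is the full input. If the subsamples satisfy (A1) and (A2) and are processed separately, the triangle inequality gives $J$ times the bounds below, averaged over positions. The statistical cancellation within each group is thus retained.

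Different multiplicities or flavour channels are processed separately, with a common ratio $M/N$ so that the output weights agree.

## 3 Moment resampling

The procedure has three aims:

- to give all output events the same positive weight;
- to leave their kinematics unchanged;
- to reduce their number with the smallest possible distortion.

Let $\phi(x)\in[-1,1]^q$ consist of all monomials of degree at most $\lceil d/2\rceil-1$. The user may append further functions with values in $[-1,1]$, such as bins of special interest. Set

$$\eta=N^{-2},\qquad \alpha=\frac{\gamma^2}{24\ln N},\qquad n=\Big\lceil\frac{8q\ln N}{\alpha}\Big\rceil .\tag{1}$$

We assume $N\ge\max(n,3)$ and choose an integer $1\le M\le N$.

Bisect the unit cube repeatedly, cycling through the coordinates, down to level $D=\lfloor\log_2N\rfloor$. Level $\ell$ has $2^\ell$ *boxes*, with sides at most $2h_\ell$, where $h_\ell=2^{-\ell/d}$.

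For a set $S$ of events, let $\Phi_S$ be the matrix with rows $\phi(x_i)^T$, and define

$$G_S=\eta I+\Phi_S^T\Phi_S,\qquad H_S=\Phi_SG_S^{-1}\Phi_S^T .$$

To *prune* $S$, remove an event with $(H_S)_{ii}>\alpha$, recompute $H_S$, and repeat until no such event exists. The remaining set, if non-empty, is a *cell*. Pruning ensures that no single weight has much influence on a fit within the cell.

**Step 1: cells.** Visit the boxes from level $D$ up to level 0. The *pool* of a level-$D$ box is the set of its events. The pool of any other box is what its two children pass up.

While the pool has at least $n$ events, prune its first $n$ events in index order. The resulting cell leaves the pool, and the removed events stay. When fewer than $n$ events remain, prune them once, take out the cell if there is one, and pass the rest up. This step never uses the weights.

**Step 2: positive weights.** In each cell, compute

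$$\tilde v=H_Sw ,\tag{2}$$

and let $v_i$ be the point of $[0,2]$ nearest to $\tilde v_i$. For events left over at level 0, put $\tilde v_i=w_i$ and $v_i=0$.

**Step 3: equal weights.** Put $\pi_i=Mv_i/(2N)$, and call an event *undecided* while $0<\pi_i<1$. Visit the boxes in the same order, now pooling the undecided events.

While a pool has more than $q$ of them, choose $q+1$ and a vector $z\ne0$ on these events with $\sum_i z_i\phi(x_i)=0$. Let $a_\pm>0$ be the largest numbers for which all entries of $\pi\pm a_\pm z$ lie in $[0,1]$. Make the move

$$\pi\to\pi\pm a_\pm z\quad\text{with probability}\quad \frac{a_\mp}{a_++a_-}.\tag{3}$$

Each move has mean zero, conserves $\sum_i\pi_i\phi(x_i)$, and decides at least one event.

At most $q$ undecided events remain after level 0. Apply (3) to pairs of them with $z=(1,-1)$. If one is left, round it to 1 with probability $\pi_i$ and to 0 otherwise. Keep the events with $\pi_i=1$:

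$$\sigma_{\rm out}[f]=\frac2M\sum_{i\ \rm kept}f(x_i).$$

The sum $\sum_i\pi_i\le M$ is conserved until the last rounding, so at most $M$ events are kept.

The procedure uses neither $s$, $t$ nor a detector resolution. If $\gamma$ is unknown, the choice $\gamma=1/\ln N$ is valid for large $N$ and costs only further logarithms.

### 3.1 Accuracy

Write $\Delta[f]=\sigma_{\rm out}[f]-\sigma_{\rm in}[f]$ and $\|\Delta\|=(\mathbb E\Delta^2)^{1/2}$. This norm includes both bias and added fluctuations.

A box is *cut* by a region $A$ if it meets both $A$ and its complement. We call $A$ a *regular bin* with constant $\kappa$ if, at every level $\ell\le D$, there are at most $\kappa2^\ell h_\ell$ cut boxes and they contain at most $\kappa Nh_\ell$ events.

**Theorem 1.** *Assume (A1) and (A2) with $0<s\le d/2$, and let $B=n(\sqrt{\ln N}/\gamma)^{d/s}$.*

*(a) For every $f\in\mathcal C^t(1)$ with $0<t<d/2$,*

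$$\|\Delta[f]\|\le C\Big[\Big(\frac nN\Big)^{\frac{s+t}d}+M^{-\frac12-\frac td}+\frac BN\Big].$$

*(b) If $d\ge3$ and $f$ is the indicator of a regular bin,*

$$\|\Delta[f]\|\le C\Big[\Big(\frac nN\Big)^{\frac{s+1}d}+N^{-\frac12}\Big(\frac nN\Big)^{\frac1{2d}}+M^{-\frac12-\frac1{2d}}+\frac BN\Big].$$

*(c) If $f$ is a component of $\phi$, then $\|\Delta[f]\|\le C\,(B/N+1/M)$.*

*The constants depend only on $d,q,s,t,L,\kappa$. For fixed $q$ and $\gamma$, the procedure takes $O(N\ln^3N)$ arithmetic operations.*

For fixed $\gamma$, we have $n=O(\ln^2N)$, and $B$ grows like a power of $\ln N$. Part (a) then gives the bound in the abstract. Smoother functions are covered too, since they belong to the stated classes up to a constant factor.

**Proof.**

*Pruning.* The matrix determinant lemma gives

$$\det G_{S\setminus\{i\}}=\big(1-(H_S)_{ii}\big)\det G_S .$$

Each removal therefore multiplies the determinant by less than $e^{-\alpha}$. Initially $\det G_S\le({\rm tr}\,G_S/q)^q\le(\eta+N)^q$, and at all times $\det G_S\ge\eta^q$. The number of removals is thus at most $q\ln(1+N^3)/\alpha\le n/2$.

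Every full batch consequently yields a cell of at least $n/2$ events, so Step 1 terminates. The batches at one level have total size at most $3N$, and pruning $b\le n$ events costs $O(bnq^3)$ operations. Steps 2 and 3 cost $O(Nq^3)$. This proves the operation count.

Let $m_\ell$ be the number of events in cells formed at level $\ell$. Each box passes up fewer than $n$ events, and $N<2^{D+1}$. Hence

$$m_\ell\le2n2^\ell,\qquad \sum_\ell m_\ell\le N.$$

Use the first bound for $\ell<\ell_*=\lfloor\log_2(N/n)\rfloor$, where the sum is geometric, and the second for $\ell\ge\ell_*$. This gives

$$\sum_\ell m_\ell h_\ell^p\le CN\,(n/N)^{p/d}\qquad(0<p<d).\tag{4}$$

Now split $\Delta=\Delta_1+\Delta_2+\Delta_3$ into the changes due to $w\to\tilde v$, to $\tilde v\to v$, and to Step 3. We first treat part (a).

*The fit.* In a cell, $H=H_S$ is symmetric and $0\le H\le I$. For a vector $y$ on the cell, completing the square shows that

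$$R_S(y)^2:=y^T(I-H)y=\min_\theta\big(|y-\Phi_S\theta|^2+\eta|\theta|^2\big).\tag{5}$$

Moreover, $|(I-H)y|\le R_S(y)\le|y|$.

For $g\in\mathcal C^p(L)$ with $p\le d/2$, Taylor expansion in a box of level $\ell$ gives

$$g=\theta\cdot\phi+e,\qquad|\theta|\le C,\qquad|e(x)|\le Ch_\ell^p\ \text{ in the box}.\tag{6}$$

Since $\sqrt\eta\le h_\ell^p$, a cell formed in this box has $R_S(g)\le C|S|^{1/2}h_\ell^p$.

We have $\Delta_1=-N^{-1}\sum_Sf^T(I-H_S)w$. The cells are disjoint and depend only on the positions. By (A1) and the Cauchy–Schwarz inequality,

$$|\mathbb E\Delta_1|\le\frac1N\sum_SR_S(f)R_S(r),\qquad {\rm Var}\,\Delta_1\le\frac1{N^2}\sum_SR_S(f)^2.\tag{7}$$

By (4), with $p=s+t$ and $p=2t$, the bias is at most $C(n/N)^{(s+t)/d}$ and the standard deviation is at most $CN^{-1/2}(n/N)^{t/d}$. The first bound dominates because $s\le d/2$.

*Positivity.* In each cell, $\sum_jH_{ij}^2\le H_{ii}\le\alpha$. Hoeffding's inequality [18] gives

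$$\mathbb P\big(|(H(w-r))_i|>\gamma/2\big)\le2e^{-\gamma^2/(8\alpha)}=2N^{-3}.$$

With probability at least $1-2N^{-2}$, no event has such a deviation.

Next apply (6) to $r$. From $(I-H)r=(I-H)\Phi_S\theta+e-He$ and $|S|\le n$,

$$|r(x_i)-(Hr)_i|\le\sqrt\eta\,|\theta|+(1+\sqrt{\alpha n})\max|e|\le C\sqrt{\ln N}\,h_\ell^s .$$

Call a level *coarse* if the last expression exceeds $\gamma/2$. Coarse levels have $2^\ell\le CB/n$, so their cells contain at most $CB$ events in total. With the probability above, all other cells satisfy

$$|\tilde v_i-r(x_i)|\le\gamma .\tag{8}$$

By (A2), these $\tilde v_i$ already lie in $[0,2]$.

Let $W=\sum_i|v_i-\tilde v_i|$. Any cell contributes at most $\sum_{i\in S}|\tilde v_i|\le|S|^{1/2}|Hw|\le|S|$ to $W$. Each leftover event contributes at most 1, and there are fewer than $n\le B$ of them. Thus $W\le N$ always, and $W\le CB$ with probability at least $1-2N^{-2}$. For every $|f|\le1$,

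$$\|\Delta_2\|\le\|W\|/N\le CB/N.\tag{9}$$

*Sampling.* Condition on the weights. The increments $\delta$ of $\pi$ are martingale differences, and $\Delta_3=(2/M)\sum\delta\cdot f$.

From any moment on, the conditional expectation of the sum of all later $\delta_i^2$ is $\pi_i(1-\pi_i)$. This is at most $1/4$, and initially at most $M/N$. Let $V_\ell$ be the expected sum of $|\delta|^2$ over the moves at level $\ell$. A box with $\ell<D$ receives at most $2q$ events, so

$$V_\ell\le q2^\ell\quad(\ell<D),\qquad\sum_\ell V_\ell\le M.$$

A move at level $\ell$ involves $q+1$ events and annihilates the polynomial part in (6). Hence $(\delta\cdot f)^2\le Ch_\ell^{2t}|\delta|^2$. Splitting the levels at $\lfloor\log_2M\rfloor$, as in (4), gives

$$\sum_\ell V_\ell h_\ell^{2t}\le CM^{1-2t/d}.$$

Deciding the last $q$ events changes the prediction by at most $2q/M$. By orthogonality of the increments, $\|\Delta_3\|\le CM^{-1/2-t/d}$. This completes (a).

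*Part (c).* For a component of $\phi$, (5) gives $R_S(f)\le1/N$. Therefore $|\Delta_1|\le N^{-2}\sum_S|S|^{1/2}\le1/N$. The moves inside boxes do not change the prediction, so in every run

$$|\Delta[f]|\le\frac{1+W}N+\frac{2q}M.\tag{10}$$

Together with (9), this proves (c).

*Part (b).* In a box that is not cut, $f$ is constant. As in (c), such boxes contribute at most $1/N$ to $|\Delta_1|$ in total, and their moves contribute nothing to $\Delta_3$.

In cut boxes, use $R_S(f)\le|S|^{1/2}$ and $(\delta\cdot f)^2\le(q+1)|\delta|^2$. Let primes denote restriction to cut boxes. Every ancestor of a cut box is cut, so regularity gives

$$m'_\ell\le2n\kappa2^\ell h_\ell,\qquad V'_\ell\le q\kappa2^\ell h_\ell\qquad(\ell<D),$$

$$\sum_{j\ge\ell}m'_j\le\kappa Nh_\ell,\qquad\sum_{j\ge\ell}V'_j\le\kappa Mh_\ell\qquad(\ell\le D).$$

The same two splittings yield

$$\sum_\ell m'_\ell h_\ell^p\le CN(n/N)^{(p+1)/d}\quad(0\le p<d-1),\qquad\sum_\ell V'_\ell\le CM^{1-1/d}.$$

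Insert the first estimate in (7), with $p=s$ for the bias and $p=0$ for the variance. This is allowed because $s\le d/2<d-1$. The second estimate bounds $\Delta_3$, and (9) bounds $\Delta_2$. ∎

Ordinary bins are regular. Suppose the boundary of $A$ consists of finitely many Lipschitz hypersurfaces, and the positions are independent with bounded density. There are then $O(2^\ell h_\ell)$ cut boxes, of total volume $O(h_\ell)$. Since $Nh_\ell\ge N^{2/3}$, the Chernoff bound gives regularity for a fixed $\kappa$ with probability at least $1-N^{-2}$. Because $|\Delta|\le3$ always, (b) also holds on average over positions.

### 3.2 Optimality

**Theorem 2.** *Let $0<\gamma<1$, $L\ge1$, $0<s\le d/2$ and $t>0$. Place $N=m^d$ events at the centres of the $m^d$ equal subcubes of $[0,1]^d$. Consider any procedure, possibly random, that returns at most $M$ events with arbitrary positions in the cube and arbitrary non-negative weights. Then there are a weight distribution satisfying (A1) and (A2), and an $f\in\mathcal C^t(1)$, such that*

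$$\|\Delta[f]\|\ge c\,\big(N^{-(s+t)/d}+M^{-1/2-t/d}\big),$$

*where $c>0$ depends only on $d,s,t,\gamma$.*

**Proof.** Fix a smooth function $0\le\psi\le1$, supported inside the unit cube and equal to 1 on the concentric cube of half the side. For a division into $K^d$ equal subcubes, let $\psi_j$ be its rescaled copy in subcube $j$. The supports are disjoint. Hence there is a $c_0>0$, independent of $K$, such that $K^{-p}\sum_jc_j\psi_j\in\mathcal C^p(1)$ for $p\in\{s,t\}$ whenever all $|c_j|\le c_0$.

Let $\xi_j=\pm1$ be independent fair signs. It suffices to obtain each term of the bound separately.

*The cost of positivity.* Take $K=m$ and set

$$\gamma_0=\frac{1+\gamma}2,\quad a=\min\Big(c_0,\frac{1-\gamma}2\Big)m^{-s},\quad\beta=\frac a{1+\gamma_0},\quad b=\frac{c_0}2m^{-t}.$$

Define

$$r=\gamma_0+a\sum_j\xi_j\psi_j,\qquad f=b\sum_j(\xi_j-\beta)\psi_j.$$

Given the signs, draw independent weights $w_j=\pm1$ with means $\gamma_0+a\xi_j$. All assumptions hold for every choice of signs. Bayes' rule gives

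$$\mathbb E[\xi_j\mid w]=\frac{aw_j}{1+\gamma_0w_j}\le\beta .$$

The procedure sees the signs only through $w$, and $\sigma_{\rm out}[\psi_j]\ge0$. We may assume that $\sigma_{\rm out}[\psi_j]$ has finite mean, since otherwise $b\psi_j$ has infinite error. Averaging also over the signs,

$$\mathbb E\,\sigma_{\rm out}[f]=b\sum_j\mathbb E\Big[\big(\mathbb E[\xi_j\mid w]-\beta\big)\,\sigma_{\rm out}[\psi_j]\Big]\le0 .$$

In contrast, $\mathbb E\,\sigma_{\rm in}[f]=b(a-\beta\gamma_0)=b\beta$. Some choice of signs therefore has a bias of size at least $b\beta\ge cN^{-(s+t)/d}$.

*The cost of reduction.* This part is Bakhvalov's argument [19]. Put $K=\lceil(2M)^{1/d}\rceil$. If $m<2K$, then $M\ge cN$, and the first term already dominates because $s\le d/2$.

Otherwise take all $w_i=1$ and $f=c_0K^{-t}\sum_j\xi_j\psi_j$. Counting lattice points gives

$$\sigma_{\rm in}[\psi_j]\ge\lfloor m/(2K)\rfloor^d/N\ge(4K)^{-d}.$$

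At least $K^d/2$ of the supports contain no output event. The output is independent of the signs, so

$$\mathbb E\Delta^2=c_0^2K^{-2t}\sum_j\mathbb E\,\Delta[\psi_j]^2\ge cK^{-2t-d}.$$

Some choice of signs thus gives $\|\Delta\|\ge cM^{-1/2-t/d}$. ∎

Theorems 1(a) and 2 determine the best worst-case distortion up to the logarithm in the first term. In their common range, a distortion $o(N^{-1/2})$ can be guaranteed with positive weights, for all arrangements of the events, **if and only if $s+t>d/2$**. The lower bound applies equally to neural reweighting and to methods that move or merge events.

## 4 The interface to Pythia

The output is a subset of the input events. It can be passed to Pythia as in [1], with colour flows assigned and, for a fixed-order input, without parton showers. Later stages no longer need to support signed or varying weights.

Let $Y$ indicate whether a fragmented and decayed event passes the visible cuts, for instance those of a $D^*\mu$ or dimuon selection. Assume that $x$ contains all variables on which the probability of passing depends. The relevant observable is then the acceptance $f(x)=\mathbb E[Y\mid x]$.

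Fragment each output event $k$ times independently, and let $\sigma_{\rm vis}$ be the resulting average prediction. Given the parton-level samples, it has mean $\sigma_{\rm out}[f]$ and variance $\frac4{M^2k}\sum_{\rm kept}f(1-f)$. Therefore

$$\mathbb E\big(\sigma_{\rm vis}-\sigma_{\rm in}[f]\big)^2=\|\Delta[f]\|^2+\frac2{Mk}\,\mathbb E\,\sigma_{\rm out}[f(1-f)].\tag{11}$$

If the acceptance is Hölder continuous, Theorem 1(a) bounds the first term, although $f$ is never computed. The second term is the ordinary fragmentation noise of a positive sample. A sample with weights $\pm$const, the same cross section, the same number of events and a uniform negative fraction $\nu$ would have this term enlarged by $(1-2\nu)^{-2}$.

## 5 Examples and comparisons

### 5.1 Comparison with cell resampling

Cell resampling [9] takes each remaining negative event in turn as a *seed*. It enlarges a ball around the seed until the enclosed weights have a sum $\Sigma\ge0$. It then replaces these weights either by $|w_i|\Sigma/\sum_j|w_j|$ [9,11] or by their average [10].

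We consider the version that removes all negative weights, with unlimited radius, Euclidean distance and seeds taken in index order. If the sum never becomes non-negative, the ball is given radius $\sqrt d$ and all weights are set to zero.

**Theorem 3.** *Let $d\ge3$, and let the events be independent and uniform in the cube. In the bin $A=\{x^{(1)}<1/2\}$, let all weights be $1/2$. Outside it, draw the weights from a fixed law on $[-1,-\frac14]\cup[0,1]$ with mean $1/2$ and probability $p_->0$ of being negative. Then, averaged over positions and for large $N$, cell resampling gives*

$$\mathbb E\,\Delta[1_A]\le-cN^{-1/d}$$

*for some $c>0$.*

Here $r$ is constant, yet the bias exceeds the statistical error by a factor growing at least like $N^{1/2-1/d}$. Subsequent unbiased unweighting cannot remove it. On the same input, Theorem 1(b) with $M=N$ gives a total distortion of at most $N^{-1/2-1/(2d)}$, up to logarithms.

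**Proof.**

*Weight only leaves the bin.* No weight ever exceeds 1, and a negative weight stays unchanged until it first enters a cell. A cell has $\Sigma<1$, because its sum was negative before the last event was added.

The rescaling factor is therefore at most $\Sigma/(\Sigma+\frac12)\le\frac23$. The average is at most $\frac38$ for two events and less than $\frac13$ for more. Under either rule, an event of $A$ that ever enters a cell ends with weight at most $\frac38$. If $T$ is the expected number of such events, then

$$\mathbb E\Delta[1_A]\le-T/(8N).\tag{12}$$

*Deleting one event.* Put $h=N^{-1/d}$ and $\tau=\epsilon h$, with a small constant $\epsilon<1$. The constants below do not depend on $\epsilon$. Let $\Lambda_-\subset A$ and $\Lambda_+$ be the slabs of width $\tau$ on the two sides of the bin edge.

Let $U_i$ be the union of the balls obtained when event $i$ is deleted from the input. It is independent of event $i$. The runs with and without this event agree until it enters a cell or becomes a seed. Almost surely, two consequences follow:

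- An event of $A$ with $x_i\in U_i$ enters a cell.
- A negative event with $x_i\notin U_i$ becomes a seed, and its cell contains its nearest neighbour.

Write $u_i^\pm=\mathbb E\,{\rm vol}(U_i\cap\Lambda_\pm)$. The first consequence gives

$$T\ge\sum_iu_i^-.\tag{13}$$

*The two slabs are covered almost equally.* Consider a ball of radius $\varrho$, and put $\bar\varrho=\max(\varrho,h)$. We bound the volume of its points $y\in\Lambda_+$ for which $y-\tau e_1$ lies outside the ball. At fixed $y^{(1)}$, their squared transverse distance from the centre lies in a subinterval of $[0,\varrho^2]$ of length at most $3\tau\bar\varrho$. Since $d\ge3$, their volume is at most $C\tau^2\bar\varrho^{\,d-2}$.

Only balls meeting $\Lambda_+$ matter. Those with $\varrho\le h$ have seeds within $2h$ of the edge, so their expected number is at most $4Nh=4h^{1-d}$.

Every seed lies outside all earlier balls. Seeds of balls with $2^jh<\varrho\le2^{j+1}h$ are therefore more than $2^jh$ apart. They also lie within $2^{j+2}h$ of the edge, so there are at most $C(2^jh)^{1-d}$ of them. Summing over the small balls and over $j\ge0$ gives

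$$u_i^+\le u_i^-+C\tau^2/h=u_i^-+C\epsilon\tau.\tag{14}$$

*Nearest neighbours.* Fix $x_i\in\Lambda_+$, and let $y$ be its projection onto the edge. By reflection symmetry, the nearest of the other events to $y$ lies in $A$ with probability $1/2$. That event is also nearest to $x_i$, unless the two smallest distances from $y$ differ by at most $2\tau$.

To bound this exception, let $\rho$ be the distance from $y$ to the nearest of $N-2$ uniform points. Then $\mathbb P(\rho>\lambda h)\le e^{-c\lambda^d}$. A union bound over the second-nearest event shows that the exception has probability at most

$$CN\tau\,\mathbb E(\rho+2\tau)^{d-1}\le C\epsilon .$$

Finally, a point is the nearest neighbour of at most $C_d$ others, since their directions are at least $60^\circ$ apart. Count the negative events in $\Lambda_+\setminus U_i$ whose nearest neighbour lies in $A$. With (13) and (14), this gives

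$$C_dT\ge p_-\sum_i\Big[\tau\big(\tfrac12-C\epsilon\big)-u_i^+\Big]\ge p_-\Big[N\tau\big(\tfrac12-C'\epsilon\big)-T\Big].$$

For small fixed $\epsilon$, it follows that $T\ge cNh$. Equation (12) completes the proof. ∎

### 5.2 Displaced pairs of events

A bias of the same order can occur for smooth observables and other metrics. Put $N=2m^d$ events in pairs, at the subcube centres $y_j$ and at $y_j+\epsilon e_1/m$, with $\epsilon$ small and fixed. Use any metric in which partners are mutual nearest neighbours.

Give the first partner weight $2/5$. Give the second weight $1$ or $-1/5$ with equal probability, so that $r=2/5$. A negative seed then forms a cell with its partner alone.

Any redistribution of the pair's total into non-negative weights raises $\sum_iw_ix_i^{(1)}$ by at least $\epsilon/(5m)$. So does merging the pair at an intermediate position, as in REDSTAT. Hence

$$\mathbb E\Delta[x^{(1)}]\ge\frac{\epsilon}{20m}\ge cN^{-1/d}.$$

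For $d\ge3$, this observable is a component of $\phi$. Its error under moment resampling is therefore $O(B/N+1/M)$.

### 5.3 Size of the output sample

Take $d=6$, the number of momentum components of a heavy-quark pair, and suppose that (A1) and (A2) hold with $s=3$. Then $\phi$ contains the 28 monomials of degree at most two. The table gives the bounds of Theorem 1 up to logarithms.

| Observable | Distortion | $M$ at which the bound is $N^{-1/2}$ |
|---|---|---|
| Any regular bin | $M^{-7/12}$ | $N^{6/7}$ |
| Any $f\in\mathcal C^2(1)$ | $M^{-5/6}$ | $N^{3/5}$ |
| A function included in $\phi$ | $M^{-1}$ | $N^{1/2}$ |

Independent accept–reject sampling, as used in [1,9], adds an error of order $M^{-1/2}$ when $M\ll N$. It must keep a fixed fraction of the input to retain the input's precision. Moment resampling retains that precision at parton level with a vanishing fraction. The statistical uncertainty should then be taken from the input sample, because the selected events are correlated.

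### 5.4 Other applications

The proofs do not use the origin of the events, so they also apply to matched or merged samples satisfying the assumptions.

If the cross section is negative in some region, (A2) fails. One can then restrict $\tilde v_i$ to $[-2,2]$ in Step 2, and apply Step 3 to $|v_i|$ separately for each sign. The output has at most $M+1$ events, with weights $\pm2/M$.

The bounds of Theorem 1 remain valid for any chosen $0<\gamma\le1$, since (A2) was used only to place $\tilde v_i$ in the allowed interval. By (8), with probability at least $1-2N^{-2}$, all but $CB$ of the negative output events lie where $r<\gamma$.

## 6 Conclusions

Moment resampling turns a signed NLO sample into a subset of its events with one positive weight. Under (A1) and (A2), its distortion for Hölder observables is the smallest possible in the worst case, up to a logarithm. For sufficiently large $M$, the distortion is $o(N^{-1/2})$ when $s+t>d/2$, and for regular bins when $s+1>d/2$. In three or more dimensions, cell resampling can have a bias far above $N^{-1/2}$ even when the mean weight is constant.

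The comparison is asymptotic, and the constants in (1) are conservative. For $N=10^9$, $q=5$ and $\gamma=1/2$, a well-conditioned cell needs at least about $q/\alpha\approx10^4$ events. The gain at present sample sizes remains to be measured. The assumptions on $r$ must be checked for each generator, and the error from the initial infrared merging must be assessed separately. For observables included in $\phi$, Eq. (10) gives a bound that can be evaluated in every run and needs neither (A1) nor (A2).

## References

1. A. Geiser and A. E. Nuncio Quiroz, arXiv:0707.1632.
2. S. Frixione, M. L. Mangano, P. Nason and G. Ridolfi, Nucl. Phys. B 412 (1994) 225.
3. M. van Beekveld et al., arXiv:2504.05377.
4. P. Shyamsundar, arXiv:2502.08052.
5. R. Gambhir and A. J. Larkoski, arXiv:2612.27372.
6. J. R. Andersen, C. Gütschow, A. Maier and S. Prestel, arXiv:2005.09375.
7. B. Nachman and J. Thaler, arXiv:2007.11586; B. Nachman and D. Noll, arXiv:2505.03724.
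8. B. Assi, R. Poncelet and J. Whitehead, arXiv:2610.38712.
9. J. R. Andersen and A. Maier, arXiv:2109.07851; J. R. Andersen, A. Maier and D. Maître, arXiv:2303.15246.
10. J. R. Andersen, E. Cole and A. Maier, arXiv:2605.13237.
11. R. Doherty et al., arXiv:2607.08723.
12. A. Abadie and G. W. Imbens, Econometrica 74 (2006) 235; H. Holzmann and A. Meister, arXiv:2407.08494.
13. S. G. Donald and W. K. Newey, J. Multivariate Anal. 50 (1994) 30; J. Robins, E. Tchetgen Tchetgen, L. Li and A. van der Vaart, Electron. J. Stat. 3 (2009) 1305.
14. J. Dunagan and S. Vempala, J. Comput. Syst. Sci. 68 (2004) 335.
15. J.-C. Deville and Y. Tillé, Biometrika 91 (2004) 893; A. Grafström and Y. Tillé, Environmetrics 24 (2013) 120.
16. A. Gonoskov, arXiv:1607.03755.
17. D. Faghihi et al., arXiv:1702.05198; G. Oblapenko and M. Torrilhon, arXiv:2604.00668.
18. W. Hoeffding, J. Am. Stat. Assoc. 58 (1963) 13.
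19. N. S. Bakhvalov, Vestnik Moskov. Univ. 4 (1959) 3; English translation, J. Complexity 31 (2015) 502.
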